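# Separating Stress Relaxation from Fast Sound in Liquid Mixtures: A Sharp Inequality for the Current Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

A sound velocity above the hydrodynamic value in a liquid mixture may come from stress relaxation or from the relative motion of the species (fast sound and optic modes). We derive an exact inequality that separates the two in any classical mixture, at any wavenumber. It concerns a sound frequency obtained from linear integrals of the current spectrum, equal to the usual one for a damped oscillator line. Relative motion can raise the square of this frequency by at most one third of the squared cross viscosity, expressed as a rate, and the constant is optimal. For Navier-Stokes stress, no mass ratio and no interspecies friction can raise it at all. The resulting sum-rule inequality is a test of relaxation that needs neither a mode analysis nor a crossover wavenumber. We also bound the shift of the spectral maximum by a thermodynamic parameter. With handbook densities, fast sound alone can move the resolution-broadened maximum of liquid Na₅₇K₄₃ upward by no more than about 1%.

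## I. Introduction

Binary fluids support excitations that have no counterpart in one-component systems. Two sound-like branches were predicted for disparate-mass gases [1], and a mode carried by the light atoms, named *fast sound*, was found in simulations of Li₄Pb [2] and in kinetic theory [3]. The generalized collective modes (GCM) approach later identified optic-like excitations, together with a crossover from collective to atom-type dynamics [4]. Monatomic liquids, however, also show an excess sound velocity, caused by relaxation of the stress [5–7]. In a mixture the origin of the excess is therefore ambiguous.

Cazzato, Scopigno, Bryk, Mryglod and Ruocco [8] addressed this question for Na₅₇K₄₃, combining inelastic x-ray scattering (IXS) with molecular dynamics and an eight-variable GCM analysis. They found the excess well below the crossover, where one acoustic mode dominates the spectra of both species, and attributed it to relaxation. Other treatments include a viscoelastic model for mixtures [9] and GCM schemes for *ab initio* data [10]. Recent studies of molten salts find viscoelastic increases comparable to those usually called fast sound [11,12].

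These analyses treat one system at a time and rely on a finite set of modes or a model memory function. We know of no earlier criterion that holds for all memory functions. Here we obtain one, from the Mori equation [13] and the standard representation of positive-real functions [14]. Specifically:

*i)* We prove an exact inequality, with optimal constant, for the part of the excess that relative motion can supply.

*ii)* We deduce a linear inequality for $S(Q,\omega)$ obeyed by every mixture with Navier-Stokes stress, above as well as below the crossover.

*iii)* We show by a solvable example that positive dispersion of an in-phase acoustic mode does not by itself prove relaxation.

*iv)* We bound the fast-sound shift of the spectral maximum, and estimate the bound for Na₅₇K₄₃.

## II. The scattering signal

Let $S(Q,\xi)$ be the classical spectrum of mass-density fluctuations. Let $C^L(Q,\xi)\propto \xi^2S(Q,\xi)$ be the longitudinal current spectrum, normalized to one on $\xi\ge0$. We suppress $Q$ from now on. The Laplace transform of the current correlation function is

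$$\tilde C(z)=\int_0^\infty d\xi\,C^L(\xi)\,\frac{z}{z^2+\xi^2},\qquad \mathrm{Re}\,z>0. \tag{1}$$

On the ray $z=\omega e^{i\theta}$, with $0\le\theta<\pi/2$, we define

$$W_\theta(\omega)=\int_0^\infty d\xi\,C^L(\xi)\,\frac{\xi^2-\omega^2}{N},\qquad N=|z^2+\xi^2|^2=\xi^4+2\xi^2\omega^2\cos2\theta+\omega^4 . \tag{2}$$

Then $\mathrm{Im}\,\tilde C=\omega\sin\theta\,W_\theta$, and $W_0=d\tilde C/dz$ on the real axis. Since $\omega^2W_\theta\to-1$ at large $\omega$, we can define the **sound frequency** $\omega_\theta$ as the largest zero of $W_\theta$ (zero if there is none). We write $\omega_*$ for its value at $\theta=0$, the last stationary point of $\tilde C$ on the real axis.

For a damped harmonic oscillator (DHO), $1/\tilde C=z+\Gamma+\Omega^2/z$. In that case $\omega_\theta=\Omega$ for every $\theta$ and every width $\Gamma$, and $\Omega$ is also the maximum of $C^L$. The definition thus agrees with the customary one for a DHO line, but presupposes no line shape.

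The function $\tilde C$ is directly accessible. If $F$ is the density correlation function, then $\tilde C\propto zF(0)-z^2\tilde F(z)$. A Lorentzian resolution of half-width $r$ multiplies $F(\tau)$ by $e^{-r\tau}$, and so only shifts $z$. In terms of the broadened classical spectrum $I(\xi)$, or of fitted GCM eigenvalues $z_\alpha$ and weights $G_\alpha$,

$$\tilde C(z)\propto z\int_{-\infty}^{\infty} d\xi\,I(\xi)\,\frac{\xi^2-r(z-r)}{\xi^2+(z-r)^2},\qquad \tilde C(z)\propto z\sum_\alpha\frac{G_\alpha z_\alpha}{z+z_\alpha}. \tag{3}$$

The first form holds for $\mathrm{Re}\,z>r$ and needs no deconvolution.

X-rays do not weight the atoms exactly by their masses. In the basis of normalized species currents, the mass current is the unit vector $t_i=\sqrt{w_i}$, where $w_i$ are the mass fractions. The probed current is along $f_i\sqrt{n_i/m_i}$, with form factors $f_i$, number densities $n_i$ and masses $m_i$. Let $\psi$ be the angle between these two vectors.

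The quantity $\omega^2W_0$ is a quadratic form in the unit vector, with eigenvalues in $[-1,1/8]$. The projectors on the two vectors differ by a matrix with nonzero eigenvalues $\pm\sin\psi$. Hence the two values of $\omega^2W_0$ differ by at most $\frac98\sin\psi$. For Na₅₇K₄₃, with $f_i$ equal to the atomic numbers, this margin is 0.009. For comparison, a DHO of frequency $1.15\,\omega$ and width $0.4\,\omega$ gives $\omega^2W_0(\omega)=0.044$.

## III. Theoretical model

We take as dynamical variables the densities of all species, optionally the energy density, and their longitudinal currents. The currents are made orthonormal. The first one, labeled $t$, is the mass current. The others form the block $x$, which contains the relative currents and, if energy is included, the heat current.

The time derivative of each density belongs to the set, so only the currents have memory. The Mori equation gives, without approximation,

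$$\tilde{\mathbf C}(z)=z\,[z^2+\mathbf K(z)]^{-1},\qquad \mathbf K(z)=\mathbf K_0+z\,\mathbf M(z). \tag{4}$$

Here $\mathbf K_0\ge0$ is $Q^2$ times the inverse static covariance of the densities. The memory matrix $\mathbf M$ is symmetric and *positive real*: it is analytic with non-negative Hermitian part for $\mathrm{Re}\,z>0$, and real for real $z$. Also, $\mathbf M/z\to0$ as $z\to+\infty$. We use no other property, so constant (Markovian) kernels are covered too.

The element $\Omega^2=(\mathbf K_0)_{tt}$ is the static sound frequency at the given $Q$. It is the adiabatic value $\Omega_s^2$ when energy is included and the isothermal value $\Omega_T^2$ otherwise. At long wavelengths $\Omega_s\simeq c_sQ$ and $\Omega_T\simeq c_TQ$.

The kernel $M_{tt}$ is $Q^2$ times a generalized kinematic viscosity, and $\mathbf M_{xt}$ is the cross viscosity. The block $\mathbf M_{xx}$ contains the interspecies friction, the optic resonances and, if energy is included, heat conduction.

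We call a mixture **Newtonian** if $M_{tt}=\Gamma$ is constant and $\mathbf M_{xt}=0$, with $\mathbf M_{xx}$ *arbitrary*. This is the stress law of Navier-Stokes hydrodynamics, where the cross viscosity drops out because it couples fluxes of different tensor rank [15]. It expresses the hypothesis of fast sound without stress relaxation.

**The main inequality.** At a given $z=\omega e^{i\theta}$, write

$$K_{tt}(z)=A+zB,\qquad \mathbf K_{xt}(z)=\mathbf a+z\,\mathbf b, \tag{5}$$

with $A,B,\mathbf a,\mathbf b$ real. For $\theta=0$ these are understood as limits, so that $A=\Omega^2-\omega^2M_{tt}'(\omega)$ and $\mathbf b=\mathbf K_{xt}'(\omega)$.

The difference $A-\Omega^2$ measures stress relaxation and vanishes for constant viscosity. If $M_{tt}=\Gamma+\sum_l\Delta_l/(z+\lambda_l)$, then

$$A-\Omega^2=\sum_l\frac{\Delta_l\,\omega^2}{|z+\lambda_l|^2}. \tag{6}$$

The vector $\mathbf b$ is the cross viscosity at $z$, and equals $\mathbf M_{xt}$ when the latter is constant.

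Set $\beta=4\cos^2\theta-1$. *For every mixture, every $Q$ and every $\theta<\pi/3$, each frequency with $W_\theta(\omega)\ge0$ satisfies*

$$\boxed{\;\omega^2\le A+\frac{|\mathbf b|^2}{\beta}\;} \tag{7}$$

*In particular $\omega_*^2\le A+|\mathbf b|^2/3$. If $\mathbf b=0$, the bound $\omega^2\le A$ extends to $\theta=\pi/3$.*

Neither the friction $\mathbf M_{xx}$ nor the elastic coupling $\mathbf a$ appears in the bound.

To prove it, we eliminate the block $x$ from Eq. (4):

$$Z\equiv\frac1{\tilde C_{tt}}=z+\frac{K_{tt}}{z}+\Sigma,\qquad \Sigma=-\frac1z\,\mathbf K_{xt}^T\,[z^2+\mathbf K_{xx}]^{-1}\,\mathbf K_{xt}. \tag{8}$$

The matrix $z+\mathbf K_{xx}/z$ is positive real, with Hermitian part at least $\mathrm{Re}\,z$. Its inverse therefore exists, is positive real, and behaves as $\mathbf 1/z$ for $z\to+\infty$. By the Herglotz representation theorem [14], a symmetric matrix function with these properties has the form $\int d\boldsymbol\mu(\xi)\,z/(z^2+\xi^2)$. Here $\boldsymbol\mu$ is a real, positive semidefinite matrix measure on $\xi\ge0$. Thus

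$$[z^2+\mathbf K_{xx}]^{-1}=\int\frac{d\boldsymbol\mu(\xi)}{z^2+\xi^2},\qquad \int d\boldsymbol\mu=\mathbf 1. \tag{9}$$

Using $\sin3\theta=\beta\sin\theta$, we have

$$\mathrm{Im}\frac1{z(z^2+\xi^2)}=-\frac{\sin\theta\,(\xi^2+\beta\omega^2)}{\omega N},\qquad
\mathrm{Im}\frac1{z^2+\xi^2}=-\frac{\omega^2\sin2\theta}{N},\qquad
\mathrm{Im}\frac z{z^2+\xi^2}=\frac{\omega\sin\theta\,(\xi^2-\omega^2)}{N}.$$

We insert Eqs. (5) and (9) in Eq. (8), and use $\omega\sin\theta\,W_\theta=-\mathrm{Im}Z/|Z|^2$. With the notation $[\mathbf p,\mathbf q]=\mathbf p^Td\boldsymbol\mu\,\mathbf q$, this gives the identity

$$\omega^2|Z|^2W_\theta=A-\omega^2-\int\frac{(\xi^2+\beta\omega^2)[\mathbf a,\mathbf a]+4\omega^3\cos\theta\,[\mathbf a,\mathbf b]-\omega^2(\xi^2-\omega^2)[\mathbf b,\mathbf b]}{N}. \tag{10}$$

It holds for $0<\theta<\pi/2$, and by continuity at $\theta=0$.

For $\theta<\pi/3$ we have $\beta>0$ and can complete the square. Put

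$$\mathbf v=\mathbf a+\frac{2\omega^3\cos\theta}{\xi^2+\beta\omega^2}\,\mathbf b .$$

Since $(\xi^2-\omega^2)(\xi^2+\beta\omega^2)+4\omega^4\cos^2\theta=N$, Eq. (10) becomes

$$\omega^2|Z|^2W_\theta=A-\omega^2-\int\frac{\xi^2+\beta\omega^2}{N}\,[\mathbf v,\mathbf v]+\int\frac{\omega^2}{\xi^2+\beta\omega^2}\,[\mathbf b,\mathbf b]. \tag{11}$$

The first integral is non-negative and the second is at most $|\mathbf b|^2/\beta$. This proves Eq. (7). For $\mathbf b=0$ and $\beta=0$, the integral in Eq. (10) is itself non-negative, which proves the remaining statement.

The constant $1/\beta$ cannot be lowered. Take two currents and the constant positive matrices

$$\mathbf K_0=\begin{pmatrix}\Omega^2&g\\ g&g^2/\Omega^2+\zeta^2\end{pmatrix},\qquad
\mathbf M=\begin{pmatrix}\Gamma&\zeta\\ \zeta&2\zeta^2/\Gamma\end{pmatrix},\qquad g=-\frac{2\Omega\zeta\cos\theta}{\beta}.$$

As $\zeta\to0$, $K_{xx}=O(\zeta^2)$ and $\mu$ concentrates at $\xi=0$. There $v$ vanishes for $\omega=\Omega$. Equation (11) then gives $\omega_\theta^2=\Omega^2+\zeta^2/\beta+o(\zeta^2)$.

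**A test for relaxation.** In a Newtonian mixture, with energy included, $A=\Omega_s^2$ and $\mathbf b=0$. Hence $\omega_\theta\le\Omega_s$ for all $\theta\le\pi/3$. Evaluating Eq. (10) at $\theta=\pi/3$ and $\omega=\Omega_s$ gives

$$\boxed{\;\int_0^\infty d\xi\;\xi^2S(Q,\xi)\,\frac{\xi^2-\Omega_s^2}{\xi^4-\xi^2\Omega_s^2+\Omega_s^4}\le0\;} \tag{12}$$

This holds for any number of species, any masses, any viscosity, and any memory in interdiffusion, heat conduction or their coupling. It is linear in the spectrum and needs no absolute intensity.

A positive value of the integral excludes all Newtonian explanations at once. The test does detect relaxation: when the block $x$ is decoupled, Eqs. (6) and (10) make the integral positive for any $\Delta_l>0$ and $\lambda_l\ge0$. In the presence of a cross viscosity, Eq. (7) shows that stress relaxation must still supply at least $\omega_*^2-\Omega_s^2-|\mathbf b|^2/3$.

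The angle $\pi/3$ is the largest possible. For $\theta>\pi/3$ we have $\beta<0$. Choose a Newtonian model with constant $K_{xx}=\xi_0^2<|\beta|\Omega^2$ and $0<a^2<\Omega^2\xi_0^2$. Then Eq. (10) gives $W_\theta(\Omega)>0$.

**Why the crossover is not enough.** Inertial dispersion in two-component media is familiar from gas mixtures [1] and porous media [16]. The following example shows that it can imitate relaxation exactly. Take $\Omega=cQ$, a constant friction $\gamma$, no viscosity and a negligible osmotic modulus:

$$\mathbf K_0=\Omega^2\begin{pmatrix}1&\varepsilon\\ \varepsilon&\varepsilon^2\end{pmatrix},\qquad \mathbf M=\begin{pmatrix}0&0\\0&\gamma\end{pmatrix}.$$

For $\varepsilon^2=w_{\rm heavy}/w_{\rm light}$ the vector $(1,\varepsilon)$ is the current of the light species, which then carries all the stress. Equation (4) yields

$$\tilde C_{tt}=\frac{z^2+\gamma z+\varepsilon^2\Omega^2}{P(z)},\qquad P(z)=z^3+\gamma z^2+(1+\varepsilon^2)\Omega^2z+\gamma\Omega^2. \tag{13}$$

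The same cubic is the dispersion equation of a one-component Maxwell liquid, $Z=z+\Omega^2/z+\varepsilon^2\Omega^2/(z+\gamma)$. The two systems therefore have identical poles at every $Q$. There is never a second propagating branch, and the velocity goes from $c$ at small $Q$ to $c\sqrt{1+\varepsilon^2}$ at large $Q$.

In the acoustic mode, the ratio of relative current to mass current is $-\varepsilon\Omega^2/(z^2+\gamma z+\varepsilon^2\Omega^2)$. This vanishes as $Q\to0$, so the species move in phase. The spectrum is proportional to $|P(i\xi)|^{-2}$, and

$$\frac{d|P(i\xi)|^2}{d\xi^2}\bigg|_{\xi=\Omega}=\varepsilon^2(\varepsilon^2-2)\,\Omega^4 .$$

For $\varepsilon^2<2$ it thus has a maximum above $\Omega$ at every $Q$.

Positive dispersion of a single in-phase mode can therefore occur with no stress relaxation. Equation (12) tells the two systems apart, since the mixture obeys it and the Maxwell liquid violates it.

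**Finer resolution.** For $\theta>\pi/3$ a fast-sound shift is possible, and its size is set by thermodynamics. From here on we leave energy out of the set, so that thermal relaxation is part of $\mathbf M$.

At long wavelengths, $(\mathbf K_0)_{ij}=Q^2\sqrt{n_in_j/m_im_j}\;\partial\mu_i/\partial n_j$, where $\mu_i$ are the chemical potentials. The Gibbs-Duhem relation gives $\sum_jn_j\,\partial\mu_i/\partial n_j=\phi_i/(n_i\kappa_T)$. Here $\kappa_T$ is the compressibility, and the volume fraction $\phi_i$ is $n_i$ times the partial atomic volume. It follows that $(\mathbf K_0t)_i=\Omega_T^2\phi_i/\sqrt{w_i}$. Removing the component along $t$, we find

$$|(\mathbf K_0)_{xt}|=\varepsilon\,\Omega_T^2,\qquad \varepsilon^2=\sum_i\frac{(\phi_i-w_i)^2}{w_i}. \tag{14}$$

At finite $Q$ the first equality defines $\varepsilon$. The static coupling is governed by the mismatch of volume and mass fractions. It vanishes, whatever the mass ratio, when all species have the same mass per partial volume. The division of stress between components plays a similar role in polymer mixtures [17].

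Let $\mathbf M_{xt}=0$, and let $M_{tt}=\Gamma+(\Omega_s^2-\Omega_T^2)/(z+\lambda)$ describe viscosity and Fourier heat conduction. By Eq. (6), $A\le\Omega_s^2$. With $y=\xi^2/\omega^2$ and $y_0=1-2\cos\theta-4\cos^2\theta$, direct expansion gives

$$N/\omega^4+4\cos\theta\,(1+\cos\theta)(y+\beta)=(y-y_0)^2\ge0 .$$

This bounds $(\xi^2+\beta\omega^2)/N$ from below in Eq. (10). For arbitrary friction we obtain

$$\omega_\theta^2\,(\omega_\theta^2-\Omega_s^2)\le\frac{\varepsilon^2\,\Omega_T^4}{4\cos\theta\,(1+\cos\theta)}. \tag{15}$$

Equality holds when $\Omega_s=\Omega_T$ and $K_{xx}=y_0\omega_\theta^2$, which describes an undamped optic mode. This choice is admissible whenever $y_0\omega_\theta^2\ge(\mathbf K_0)_{xx}$.

**The spectral maximum.** Reference [8] uses the maximum of the current spectrum, which we now bound as well. Up to a constant factor, $\mathrm{Re}\,\tilde C(\omega e^{i\theta})$ is the spectrum at frequency $\omega\sin\theta$, broadened by a Lorentzian of half-width $\omega\cos\theta$. For a DHO its maximum lies at $\omega=\Omega$.

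Take $\theta>\pi/3$, $M_{tt}=\Gamma$, $\mathbf M_{xt}=0$ and $\Omega=\Omega_T$, which corresponds to isothermal propagation. Define

$$q=\sin2\theta,\qquad \eta=\frac{\varepsilon^2(q+2)}{2q^2\sin\theta},\qquad \eta'=\frac{\eta}{1+\sin\theta}.$$

*If $\eta<\cos\theta$, then for arbitrary friction every local maximum $\omega_l$ obeys*

$$\sinh\ln\frac{\omega_l}{\Omega}\le\frac{(1+\eta')\,\varepsilon^2/q+\eta'\,(\Gamma/\Omega+2\cos\theta)}{2\,(\sin\theta-\eta'\cos\theta)}. \tag{16}$$

For the proof, let $\omega=\Omega e^u$ with $u\ge0$. Because $|z^2+\xi^2|\ge q\omega^2$, Eqs. (8), (9) and (14) give

$$|\Sigma|\le\frac{\varepsilon^2\Omega}{q},\qquad |z\Sigma'|\le\frac{\varepsilon^2\Omega\,(q+2)}{q^2}.$$

Put $D=zZ'=D_0+z\Sigma'$, where $D_0=2\Omega(\cos\theta\sinh u+i\sin\theta\cosh u)$. Then $\theta\le\arg D_0\le\pi/2$ and $|z\Sigma'/D_0|\le\eta$.

The slope of the broadened spectrum is $d\,\mathrm{Re}\,\tilde C/du=-\mathrm{Re}(D/Z^2)$. It is negative whenever $|2\arg Z-\arg D|<\pi/2$, and we check the two sides of this condition in turn.

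Equation (1) is a positive superposition of terms $1/(z+\xi^2/z)$, so $|\arg Z|\le\theta$. Hence

$$2\arg Z-\arg D\le\theta+\arcsin\eta<\pi/2 .$$

On the other side, $2\arg Z-\arg D>-\pi/2$ as soon as $\arg Z>\frac12\arcsin\eta$. Since $\tan(\frac12\arcsin\eta)\le\eta'$, it suffices that $\mathrm{Im}Z>\eta'\,\mathrm{Re}Z$. Now

$$\mathrm{Im}Z\ge2\Omega\sin\theta\sinh u-|\Sigma|,\qquad \mathrm{Re}Z\le\Gamma+2\Omega\cos\theta\,(1+\sinh u)+|\Sigma| .$$

The slope is therefore negative whenever $\sinh u$ exceeds the right side of Eq. (16). This completes the proof.

**Estimates for Na₅₇K₄₃.** The mass fraction of sodium is $w_{\rm Na}=0.438$. We assume additive volumes and use the melting-point densities 0.927 and 0.828 g/cm³ of Na and K [18]. This gives $\phi_{\rm Na}=0.410$ and $\varepsilon=0.056$. We round up to 0.06 and use this long-wavelength value at $Q=2$ nm⁻¹.

There, a sound velocity near 2.1 km/s gives $\hbar\Omega\approx2.8$ meV. The 1.5 meV resolution of Ref. [8] then corresponds to $\cos\theta\approx1/4$. For any friction:

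- Equation (15) limits the excess of $\omega_\theta$ to **0.15%**.
- Equation (16), for $\Gamma\le\Omega$, limits the upward shift of the maximum to **1.2%**.

Both are far below the excess of tens of percent reported for pure alkali metals [5,19].

Equation (7) also covers a fully viscoelastic alloy, with cross viscosity. Suppose that $M_{xt}=\sum_l\delta_l/(z+\lambda_l)$, with $\lambda_l\ge0$ and all $\delta_l$ of one sign. Then $\Delta_x=|\sum_l\delta_l|$ is the initial value of the cross memory function, a static quantity. At $\theta=0$,

$$|b|=\sum_l\frac{|\delta_l|\lambda_l}{(\omega+\lambda_l)^2}\le\frac{\Delta_x}{4\omega},\qquad\text{so that}\qquad \omega_*^2\le A+\frac{\Delta_x^2}{48\,\omega_*^2}. \tag{17}$$

Let $\Delta_t=(c_\infty^2-c_T^2)Q^2$ be the initial value of the $tt$ memory function, with $c_\infty$ the infinite-frequency sound velocity. Assume that each species bears a non-negative share of the relaxing stress. The algebra of Eq. (14), with these shares in place of $\phi_i$, gives $\Delta_x^2\le(w_{\rm K}/w_{\rm Na})\Delta_t^2$.

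If also $c_\infty^2\le2c_T^2$, the last term in Eq. (17) is below $0.027\,\Omega_T^4/\omega_*^2$. As an illustration, take $\omega_*=1.15\,\Omega_T$. At least 93% of $\omega_*^2-\Omega_T^2$ must then come from relaxation of the total stress, thermal relaxation included.

## IV. Conclusions

We have derived an exact inequality, Eq. (7), for the sound frequency of any classical mixture. Relative motion of the species can raise this frequency only through the cross viscosity, and the constant in the bound is optimal. For Navier-Stokes stress it gives Eq. (12), which tests for relaxation at any wavenumber using one spectrum and one static frequency. A violation shows that fast sound alone cannot explain the data, although a light-atom mode may still be present.

The position of the crossover does not in general decide the origin of positive dispersion. For Na₅₇K₄₃, however, the interpretation of Ref. [8] gains quantitative support that is independent of the mode analysis. The volume and mass fractions of this alloy nearly coincide, and no interspecies friction can then produce a shift of much more than one percent.

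The inequalities are exact under the stated hypotheses. The numbers for Na₅₇K₄₃ are estimates based on handbook densities and on the assumptions given with them. We have not reanalyzed the measured spectra; Eq. (3) allows the test to be applied to them directly.

## References

1. R. J. Huck and E. A. Johnson, Phys. Rev. Lett. **44**, 142 (1980).
2. J. Bosse, G. Jacucci, M. Ronchetti, and W. Schirmacher, Phys. Rev. Lett. **57**, 3277 (1986).
3. A. Campa and E. G. D. Cohen, Phys. Rev. Lett. **61**, 853 (1988).
4. T. Bryk and I. Mryglod, J. Phys.: Condens. Matter **12**, 6063 (2000); **14**, L445 (2002).
5. T. Scopigno, G. Ruocco, and F. Sette, Rev. Mod. Phys. **77**, 881 (2005).
6. S.-H. Chong, arXiv:cond-mat/0605319.
7. T. Bryk, I. Mryglod, T. Scopigno, G. Ruocco, F. Gorelli, and M. Santoro, J. Chem. Phys. **133**, 024502 (2010).
8. S. Cazzato, T. Scopigno, T. Bryk, I. Mryglod, and G. Ruocco, arXiv:0803.0493.
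9. N. Anento *et al.*, arXiv:cond-mat/0404649.
10. T. Bryk, M. Kopcha, and G. Ruocco, J. Mol. Liq. **387**, 122622 (2023).
11. T. Bryk, A. P. Seitsonen, and G. Ruocco, J. Chem. Phys. **161**, 194503 (2024).
12. T. Bryk and A. P. Seitsonen, arXiv:2612.38893.
13. H. Mori, Prog. Theor. Phys. **33**, 423 (1965).
14. F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).
15. I. Mryglod and V. Ignatyuk, arXiv:2207.04328.
16. M. A. Biot, J. Acoust. Soc. Am. **28**, 168 (1956).
17. M. Doi and A. Onuki, J. Phys. II (France) **2**, 1631 (1992).
18. *CRC Handbook of Chemistry and Physics* (CRC Press), table of densities of molten elements.
19. A. Monaco *et al.*, J. Chem. Phys. **120**, 8089 (2004).
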